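\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{stmaryrd}
\hideLIPIcs
\nolinenumbers
\newcommand{\pset}{\mathcal{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\REG}{\mathsf{REG}}
\newcommand{\REGP}{\mathsf{REG}^{+}}
\newcommand{\ax}[1]{\textup{\textsf{(#1)}}}
\newcommand{\ov}[1]{\overline{#1}}

\title{A Strongly Complete Quantitative Axiomatisation of Behavioural Distance of Regular Expressions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Strongly Complete Quantitative Axiomatisation}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Regular languages}
\keywords{behavioural distance, quantitative equational logic, language equations}

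\begin{document}
\maketitle

\begin{abstract}
Różowski axiomatised the shortest-distinguishing-word distance between regular expressions in quantitative equational logic. His completeness theorem covers judgements without variables and without premises. We remove both restrictions. Over every nonempty finite alphabet, nine further axiom schemes in the same signature suffice to derive every quantitative inference that is valid for languages, from any set of premises. Indeed, every metric model of the extended theory embeds isometrically in a power of the algebra of languages. When variables range over regular languages only, the same axioms are complete for finite sets of premises with positive error margins. We show that neither finiteness nor, over two or more letters, positivity can be dropped. In the latter case, for any computable discount factor, no recursively enumerable set of sound axioms is complete, even with the infinitary rule of the logic.
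\end{abstract}

\section{Introduction}\label{sec:intro}
A behavioural distance measures how much two states of a transition system differ~\cite{BBKK}. For deterministic automata over an alphabet $A$, the standard choice compares the accepted languages. One fixes a discount factor $\lambda\in\left]0,1\right[$ and puts
\begin{equation}\label{eq:dist}
d(L,L')=\sup\{\lambda^{|w|}\mid w\text{ belongs to exactly one of }L\text{ and }L'\},\qquad \sup\emptyset=0 .
\end{equation}
Quantitative equational logic~\cite{MPP} reasons about such distances through judgements $t\equiv_\e s$, which bound the distance between $t$ and $s$ by $\e$. Różowski~\cite{Roz} gave a theory $\REG$ in this logic and proved that it derives every true judgement $e\equiv_\e f$ between regular expressions.

The logic can say much more than this. Its terms contain variables and its inferences have premises, so it can describe unknown components that meet their specification approximately. For instance, a language that almost commutes with the letter $a$ is almost contained in $a^*$. With $A=\{a,b\}$ and $\lambda=\frac12$, one instance of this fact reads
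\[
\{xa\equiv_{1/8}ax\}\models x+a^*\equiv_{1/4}a^* .
\]
This inference is not derivable in $\REG$. Languages of commutative words, with the distance \eqref{eq:dist}, form a model of $\REG$, and there $x=b$ is a counterexample. Variables cause a gap even without premises: $x+A^*\equiv_0A^*$ fails in the model of languages over a larger alphabet.

Our main result closes this gap. We extend $\REG$ by nine schemes to a theory $\REGP$ such that
\[
\Gamma\vdash_{\REGP}t\equiv_\e s\iff\Gamma\models_{\Lang}t\equiv_\e s
\]
for all terms $t,s$, all $\e\geq0$ and all sets of premises $\Gamma$, finite or infinite. Here $\Lang$ is the algebra of all languages over $A$. No operation is added to the signature. As in $\REG$, the axioms involve finitely many terms, and only the numerical indices vary.

One can also let variables range over regular languages, which gives the model $\B$ used in~\cite{Roz}. The theory $\REGP$ is complete for $\B$ when $\Gamma$ is finite and its indices are positive. We prove that for arbitrary finite $\Gamma$ there is no effective axiomatisation of $\B$ at all, provided that $|A|\geq2$ and $\lambda$ is computable. The rest of the paper is arranged as follows.
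\begin{itemize}
\item \Cref{sec:prelim} recalls quantitative equational logic and the theory $\REG$.
\item \Cref{sec:distance} compares $\Lang$ with $\B$ and gives premises which force a language to contain at most one word.
\item \Cref{sec:axioms} presents $\REGP$ and proves it sound.
\item \Cref{sec:completeness} proves completeness. We recover languages from an arbitrary model by means of maximal ideals, and then show that these languages determine its metric.
\item \Cref{sec:incompleteness} contains the negative results about $\B$.
\item \Cref{sec:discussion} discusses related work and the case that remains open.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
Throughout, $A$ is a nonempty finite alphabet and $\lambda\in\left]0,1\right[$ is a real number.

\subparagraph*{Regular expressions.} Terms are generated by
\[
t,s::=x\mid 0\mid 1\mid a\in A\mid t+s\mid ts\mid t^* ,
\]
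where $x$ ranges over a countably infinite set of variables. We write $\Sigma$ for this signature. Letters are constants of $\Sigma$, so homomorphisms preserve them. A closed term $e$ denotes a regular language $\sem e$ in the usual way. We use words and regular languages as names for closed terms denoting them. The empty word is $\epsilon$, the complement of a language $L$ in $A^*$ is $\ov L$, and $\ov w$ abbreviates $\ov{\{w\}}$. We put $\top=A^*$ and write $Z_n$ for the set of words of length at least $n$.

\subparagraph*{Quantitative equational theories.} A \emph{quantitative equation} $t\equiv_\e s$ consists of two terms and a rational \emph{index} $\e\geq0$. We abbreviate $t+s\equiv_0s$ to $t\leq s$. An \emph{inference} consists of a set of quantitative equations, its premises, and one more, its conclusion. An \emph{axiom} is an inference with finitely many premises. For a set $\U$ of axioms, $\vdash_\U$ is the least set of inferences that contains $\U$ and obeys the following rules~\cite{MPP}.
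\begin{align*}
\ax{Refl}\quad&\vdash t\equiv_0t\\
\ax{Symm}\quad&\{t\equiv_\e s\}\vdash s\equiv_\e t\\
\ax{Triang}\quad&\{t\equiv_\e u,\ u\equiv_{\e'}s\}\vdash t\equiv_{\e+\e'}s\\
\ax{Max}\quad&\{t\equiv_\e s\}\vdash t\equiv_{\e'}s\quad\text{for }\e'>\e\\
\ax{Cont}\quad&\{t\equiv_{\e'}s\mid\e'>\e\}\vdash t\equiv_\e s\\
\ax{NExp}\quad&\{t_i\equiv_\e s_i\mid 1\leq i\leq n\}\vdash f(t_1,\dots,t_n)\equiv_\e f(s_1,\dots,s_n)\quad\text{for }f\in\Sigma\\
\ax{Subst}\quad&\text{if }\Gamma\vdash\varphi\text{ then }\sigma(\Gamma)\vdash\sigma(\varphi)\text{ for every substitution }\sigma\\
\ax{Cut}\quad&\text{if }\Theta\vdash\varphi\text{ and }\Gamma\vdash\psi\text{ for all }\psi\in\Theta\text{, then }\Gamma\vdash\varphi\\
\ax{Assum}\quad&\text{if }\varphi\in\Gamma\text{ then }\Gamma\vdash\varphi
\end{align*}

\subparagraph*{Quantitative algebras.} A \emph{quantitative algebra} $\A$ is a $\Sigma$-algebra with a pseudometric $d^\A$, possibly taking the value $\infty$, whose operations are nonexpansive for the maximum distance on tuples. An assignment $\iota$ of elements to variables \emph{satisfies} $t\equiv_\e s$ if $d^\A(\iota(t),\iota(s))\leq\e$. We write $\Gamma\models_\A\varphi$, and call this inference \emph{valid} in $\A$, if every assignment that satisfies $\Gamma$ satisfies $\varphi$. A \emph{model} of $\U$ is a quantitative algebra in which all members of $\U$ are valid. All inferences in $\vdash_\U$ are then valid too. We use the standard term model~\cite{MPP}.

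\begin{lemma}\label{lem:term}
For a set $\Gamma$ of quantitative equations, put $d_\Gamma(t,s)=\inf\{\e\mid\Gamma\vdash_\U t\equiv_\e s\}$. Then $d_\Gamma(t,s)\leq\e$ if and only if $\Gamma\vdash_\U t\equiv_\e s$, and the term algebra with $d_\Gamma$ is a model of $\U$.
\end{lemma}
\begin{proof}
The equivalence follows from \ax{Max} and \ax{Cont}. Given this, \ax{Refl}, \ax{Symm}, \ax{Triang} and \ax{NExp} say that we have a quantitative algebra. An assignment in it is a substitution, so the axioms are valid by \ax{Subst} and \ax{Cut}.
\end{proof}

\subparagraph*{The theory $\REG$.} This theory consists of the laws of idempotent semirings, stated with $\equiv_0$, together with
\begin{align*}
\ax{Unroll}\quad&\vdash x^*\equiv_0xx^*+1, & \ax{Top}\quad&\vdash x\equiv_1y,\\
\ax{Tight}\quad&\vdash(x+1)^*\equiv_0x^*, & \ax{$\lambda$-Pref}\quad&\{x\equiv_\e y\}\vdash ax\equiv_{\e'}ay\quad\text{for }a\in A,\ \e'\geq\lambda\e .
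\end{align*}
We have omitted one axiom about sums, which is shown in~\cite{Roz} to be derivable. The following is the main theorem of that paper. We use it for all reasoning about closed terms.

\begin{theorem}[{Różowski~\cite[Section~5]{Roz}}]\label{thm:closed}
If $e,f$ are closed terms and $d(\sem e,\sem f)\leq\e$, then $\vdash_\REG e\equiv_\e f$.
\end{theorem}

\section{Behavioural distance}\label{sec:distance}
\subparagraph*{Two models.} We have $d(L,L')\leq\lambda^n$ exactly when $L$ and $L'$ contain the same words of length less than $n$. This relation is a congruence for union, concatenation and star. Hence $\pset(A^*)$ with $d$ is a quantitative algebra, which we call $\Lang$, and $d$ is an ultrametric. Moreover $d(aL,aL')=\lambda\,d(L,L')$, so $\Lang$ is a model of $\REG$. Let $\B$ be its subalgebra of regular languages. This is the model of~\cite{Roz} with expressions at distance zero identified, a change that does not affect validity.

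Every inference valid in $\Lang$ is valid in $\B$. The converse fails: the only solution of $x\equiv_0axb+1$ is not regular, so this premise entails $0\equiv_01$ in $\B$ but not in $\Lang$. The two models do agree on finitely many approximate premises.

\begin{lemma}\label{lem:density}
Let $\Gamma$ be finite. Suppose that each of its members has positive index, or is closed, or relates two variables. Then $\Gamma\models_\B t\equiv_\e s$ if and only if $\Gamma\models_\Lang t\equiv_\e s$.
\end{lemma}
\begin{proof}
Let $\iota$ satisfy $\Gamma$ in $\Lang$, and let a word $w$ with $\lambda^{|w|}>\e$ distinguish $\iota(t)$ from $\iota(s)$. Choose $n>|w|$ with $\lambda^n$ below all positive indices in $\Gamma$, and put $\iota'(x)=\iota(x)\setminus Z_n$. This is an assignment of finite languages. The value of a term changes only on $Z_n$, so $\iota'$ satisfies the premises of positive index and refutes the conclusion. Closed premises and equalities between variables are preserved as well.
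\end{proof}

\subparagraph*{Testing for single words.} Three of our axioms concern a language that has at most one word. We express this by a finite set $\Delta(u)$ of premises in $u$ and some auxiliary variables. If $|A|\geq2$, it is
\[
\Delta(u)=\Big\{\,r\leq\sum_{a\in A}(a+ara),\quad uAu\leq r\,\Big\},
\]
and we call a word \emph{special} if it is a palindrome. If $A=\{a\}$, we adapt Jeż's conjunctive grammar for the powers of four~\cite{Jez}. Then $\Delta(u)$ consists of $uu\leq r_2$, of $r_i\leq a\top$ for $i\in\{1,2,3,6\}$, and of
\begin{align*}
r_1&\leq a+r_1r_3, & r_2&\leq a^2+r_1r_1, & r_3&\leq a^3+r_1r_2, & r_6&\leq r_1r_2,\\
r_1&\leq a+r_2r_2, & r_2&\leq a^2+r_2r_6, & r_3&\leq a^3+r_6r_6, & r_6&\leq r_3r_3,
\end{align*}
and a word is \emph{special} if its length is a power of four. In both cases every word is a suffix of a special word.

\begin{lemma}\label{lem:test}
If an assignment in $\Lang$ satisfies $\Delta(u)$, then the value of $u$ has at most one word. For every special word $W$, some assignment of finite languages with $u\mapsto\{W\}$ satisfies $\Delta(u)$.
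\end{lemma}
\begin{proof}
We treat $|A|\geq2$ here and the unary case in \Cref{app:unary}. By induction on length, all words in $r$ are palindromes. Let $v,w\in u$ and let $a,b$ be distinct letters. The palindromes $vaw$ and $vbw$ differ in exactly one position, which must therefore be the middle one. So $w$ is the reversal of $v$. This also applies with $w=v$, and hence all words of $u$ are equal. For the second claim, let $r$ consist of the palindromes of odd length at most $2|W|+1$.
\end{proof}

\section{Quantitative Axiomatisation}\label{sec:axioms}
The theory $\REGP$ consists of $\REG$ and the axioms of \Cref{fig:axioms}. There $\mathcal H=\{1\}\cup\{a\top\mid a\in A\}$ is the partition of $A^*$ by first letter, and the auxiliary variables of $\Delta$ are fresh.

\begin{figure}[h]
\small
\[
\begin{array}{ll}
&\textbf{Languages}\\
\ax{Univ}&\vdash x\leq\top\\
\ax{Ind}&\{1+xy\leq y\}\vdash x^*\leq y\\
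\ax{Split}&\{x\leq p+p',\ y\leq q+q'\}\vdash xy\leq py+xq+p'q'\\
\ax{RCanc}&\{xa\equiv_0ya\}\vdash x\equiv_0y\\[1ex]
&\textbf{Single words}\\
\ax{Det}&\Delta(pq)\cup\{q\leq B,\ x\leq y+pq,\ x\leq y+pB'\}\vdash x\leq y\\
\ax{Repl}&\Delta(puq)\cup\{x\leq u+x',\ z\leq y+pxq,\ z\leq y+p'uq'\}\vdash z\leq y+p'xq'+px'q\\[1ex]
&\textbf{Behavioural pseudometric}\\
\ax{Ultra}&\{x\equiv_\e y,\ y\equiv_\e z\}\vdash x\equiv_\e z\\
\ax{$\lambda$-Canc}&\{ax\equiv_\e ay\}\vdash x\equiv_{\e'}y\quad\text{for }\lambda\e'\geq\e\\
\ax{Square}&\Delta(u)\cup\{x+u\equiv_0y+u,\ x\equiv_\e y\}\vdash ux\equiv_{\e^2}uy
\end{array}
\]
\caption{The axioms added to $\REG$, for $a\in A$ and distinct $B,B'\in\mathcal H$. All other lower-case Latin letters are variables.}
\label{fig:axioms}
\end{figure}

The axiom \ax{Ind} is a case of Kozen's induction rule~\cite{Kozen94}, and \ax{Split} is a case distinction on the two factors of a word in $xy$. The axiom \ax{Det} says that a word continues in only one way after a given prefix. The axiom \ax{Repl} says that if the word $u$ is seen to belong to $x$ in one context, then $x$ may replace $u$ in any other. Finally, \ax{$\lambda$-Canc} is the converse of \ax{$\lambda$-Pref}, and \ax{Square} doubles the length of a unique distinguishing word.

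\begin{theorem}[Soundness]\label{thm:sound}
The algebras $\Lang$ and $\B$ are models of $\REGP$.
\end{theorem}
\begin{proof}
It suffices to consider $\Lang$. The axioms \ax{Univ}, \ax{Ind} and \ax{RCanc} are standard. The axioms \ax{Ultra} and \ax{$\lambda$-Canc} were noted in \Cref{sec:distance}. For \ax{Split}, let $v\in x$ and $w\in y$. If $v\in p$ then $vw\in py$, if $w\in q$ then $vw\in xq$, and otherwise $vw\in p'q'$.

For the other axioms we use \Cref{lem:test}, and the fact that a product of languages is a singleton only if each factor is.

For \ax{Det}, suppose that some word lies in $x\setminus y$. It lies in $pq$, so $p=\{v\}$, $q=\{w\}$ and the word is $vw$. It also lies in $pB'$, so $w\in B'$. This contradicts $w\in B$.

For \ax{Repl}, a word of $z\setminus y$ has the form $vwv'$ with $v\in p$, $w\in x$ and $v'\in q$. If $w\in x'$, the word lies in $px'q$. Otherwise $w\in u$, so $puq$ is a singleton and $u=\{w\}\subseteq x$. The word then lies in $p'uq'\subseteq p'xq'$.

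For \ax{Square}, we may assume $x\neq y$. These languages differ only inside $u$, so $u=\{w\}$ and $d(x,y)=\lambda^{|w|}$. Hence $d(ux,uy)=\lambda^{2|w|}\leq\e^2$.
\end{proof}

\begin{example}
The inference from $0\equiv_{1/2}1$ to $0\equiv_01$ is valid in $\Lang$, as its premise is false. It is not derivable in $\REG$, since halving $d$ gives a model of $\REG$ that refutes it. If $|A|\geq2$, we can apply \ax{Square} repeatedly with $u=1$ to obtain $0\equiv_{1/4}1$, $0\equiv_{1/16}1$ and so on. Then \ax{Max} and \ax{Cont} give $0\equiv_01$.
\end{example}

\section{Completeness}\label{sec:completeness}
The proof of \Cref{thm:closed} expands expressions by Brzozowski derivatives. This is not available for open terms, since the derivative of a variable is not a term. We shall instead construct homomorphisms from an arbitrary model to $\Lang$. The construction does not involve distances, and we bring these in afterwards.

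\subparagraph*{Exact algebras.} Call a $\Sigma$-algebra $S$ \emph{exact} if
\begin{itemize}
\item it is an idempotent semiring and satisfies $x^*=xx^*+1$;
\item closed terms with the same language have the same value in $S$;
\item it satisfies $ax=ay\Rightarrow x=y$ for all $a\in A$, as well as \ax{Univ}, \ax{Ind}, \ax{Split}, \ax{RCanc}, \ax{Det} and \ax{Repl}, with $\equiv_0$ read as equality.
\end{itemize}
Fix an exact algebra $S$. Regular languages name elements of $S$, and inclusions between them hold in $S$. By \Cref{lem:test}, the premises $\Delta(W)$ can therefore be met in $S$ for every special word $W$.

\begin{lemma}\label{lem:removal}
Let $x,y\in S$ and let $p,w,q$ be words.
\begin{enumerate}
\item If $x\leq y+w$ and $x\leq y+\ov w$, then $x\leq y$.
\item If $pxq\leq pyq+\ov{pwq}$, then $x\leq y+\ov w$.
\item If $x\leq y+\ov v$ for all words $v$ of length less than $n$, then $x\leq y+Z_n$.
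\end{enumerate}
\end{lemma}
\begin{proof}
(1) First let $w$ be special. By considering the longest common prefix of $w$ and another word, we see that $\ov w$ is the finite union of the languages $vB'$, where $w=vv'$, $B'\in\mathcal H$ and $v'\notin B'$. Suppose that $x\leq y'+vB'$ with $y\leq y'$. Since also $x\leq y'+vv'$, the axiom \ax{Det} gives $x\leq y'$, where $B$ is the class of $v'$. We can thus remove the summands of $\ov w$ one at a time, and we reach $x\leq y$.

For general $w$, choose a special word $W=vw$. Then $vx\leq vy+W$ and $vx\leq vy+v\ov w\leq vy+\ov W$. So $vx\leq vy$, and we cancel $v$ letter by letter.

(2) Put $y'=y+\ov w$. By \ax{Univ} we have $x\leq y'+w$, so $pxq\leq py'q+pwq$. By assumption $pxq\leq py'q+\ov{pwq}$. Part (1) gives $pxq\leq py'q$, and we cancel $p$ and $q$.

(3) By \ax{Univ} we have $x\leq y+Z_n+\sum_{|v|<n}v$. Part (1) removes the words $v$ one at a time.
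\end{proof}

\subparagraph*{Recovering languages.} To decide whether a word $w$ should belong to an element $x$, we take a long special word $W=pwq$ and ask whether $W$ should belong to $pxq$. In this way all membership questions concern the same word, and a single ideal can answer them coherently.

\begin{lemma}\label{lem:local}
Let $t,s\in S$ and let $w_0$ be a word with $t\not\leq s+\ov{w_0}$. Let $W$ be a special word whose set of factors $F$ contains $w_0$. Then there is a map $h\colon S\to\pset(F)$ such that $w_0\in h(t)\setminus h(s)$ and
\[
h(x+y)=h(x)\cup h(y),\qquad h(xy)=h(x)h(y)\cap F,\qquad h(L)=L\cap F
\]
for all $x,y\in S$ and all regular languages $L$.
\end{lemma}
\begin{proof}
By an \emph{ideal} we mean a nonempty subset of $S$ that is downward closed and closed under $+$. Write $W=p_0w_0q_0$ and put $\mu=p_0tq_0$. By \Cref{lem:removal}(2), $\mu\not\leq p_0sq_0+\ov W$. By Zorn's lemma there is an ideal $I$ that is maximal among those containing $p_0sq_0+\ov W$ and omitting $\mu$. Maximality gives, for all $z\in S$,
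\begin{equation}\label{eq:max}
z\notin I\iff\mu\leq c+z\text{ for some }c\in I .
\end{equation}
In particular $W\notin I$, because $\mu\leq\top=\ov W+W$.

We claim that for every factorisation $W=pwq$ and all $x,p',q'\in S$,
\begin{equation}\label{eq:repl}
pxq\notin I\ \text{ and }\ p'wq'\notin I\quad\Longrightarrow\quad p'xq'\notin I .
\end{equation}
Indeed, adding the two elements given by \eqref{eq:max}, we find $c\in I$ with $\mu\leq c+pxq$ and $\mu\leq c+p'wq'$. Since $x\leq w+\ov w$, the axiom \ax{Repl} gives $\mu\leq c+p'xq'+p\ov wq$. Now $p\ov wq\leq\ov W\in I$, so the claim follows from \eqref{eq:max}.

For $w\in F$, choose a factorisation $W=pwq$ and define
\[
w\in h(x)\iff pxq\notin I .
\]
This does not depend on the factorisation: if also $W=p'wq'$, then $p'wq'\notin I$ and \eqref{eq:repl} applies. By the choice of $I$ we have $w_0\in h(t)\setminus h(s)$. It remains to check the three identities at a word $w\in F$, with $W=pwq$.

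The first holds because $I$ is an ideal. For the third, $w\in L$ implies $pLq\geq W\notin I$, while $w\notin L$ implies $pLq\leq\ov W\in I$.

For the second, suppose first that $w=uv$ with $u\in h(x)$ and $v\in h(y)$. Then $px(vq)\notin I$ and $pu(yq)\notin I$. Applying \eqref{eq:repl} to the factorisation $W=pu(vq)$ gives $px(yq)\notin I$, that is, $w\in h(xy)$.

Suppose conversely that $w\notin h(x)h(y)$. Letting $(u,v)$ range over the factorisations $w=uv$, define the finite languages
\[
U=\{u\mid v\notin h(y)\},\qquad V=\{v\mid u\notin h(x)\}.
\]
Every factorisation has $u\in U$ or $v\in V$, so $w\notin\ov U\cdot\ov V$. By \ax{Univ} and \ax{Split},
\[
pxyq\ \leq\ \sum_{u\in U}(pu)yq+\sum_{v\in V}px(vq)+p\,(\ov U\cdot\ov V)\,q .
\]
The members of the two sums lie in $I$ by the definitions of $U$, $V$ and $h$. The last summand is below $\ov W$. Hence $pxyq\in I$ and $w\notin h(xy)$.
\end{proof}

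We now let $W$ grow, and deal with the star.

\begin{lemma}\label{lem:separation}
If $t,s\in S$ and $t\not\leq s+Z_n$, then there is a $\Sigma$-homomorphism $h\colon S\to\Lang$ such that $h(t)\setminus h(s)$ contains a word of length less than $n$.
\end{lemma}
\begin{proof}
Call a map $S\to\pset(A^*)$ \emph{good} if it preserves sums and products and sends the element named by a regular language to that language. We first prove the statement for good maps.

By \Cref{lem:removal}(3) there is a word $w_0$ with $|w_0|<n$ and $t\not\leq s+\ov{w_0}$. For each $N\geq n$ choose a special word that has all words of length at most $N$ as factors, and let $h_N$ be given by \Cref{lem:local}. Fix a nonprincipal ultrafilter on these $N$, and put $w\in h(x)$ if $\{N\mid w\in h_N(x)\}$ belongs to it. Each word is a factor of all but finitely many of the chosen words, and has finitely many factorisations. It follows that $h$ is good. Moreover $w_0\in h(t)\setminus h(s)$.

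It remains to show that every good map $h$ preserves the star. From $x^*=xx^*+1$ we get $h(x^*)\supseteq h(x)^*$. For the other inclusion, fix $m$ and put $y=(1+x)^m+Z_m$. Every good map $g$ satisfies $g(y)=g(x)^*\cup Z_m$, and therefore $g(1+xy)\subseteq g(y)$. By the first part of the proof, $1+xy\leq y+Z_m=y$. Now \ax{Ind} gives $x^*\leq y$, so $h(x^*)\subseteq h(x)^*\cup Z_m$. Since $m$ was arbitrary, $h(x^*)=h(x)^*$.
\end{proof}

\subparagraph*{Recovering the distance.} Call a model \emph{metric} if distinct elements have positive distance. A metric model $\A$ of $\REGP$ is exact, by its axioms and \Cref{thm:closed}. Approximating real numbers from above by rationals, we see from \ax{Ultra} that $d^\A$ is an ultrametric. In the same way \ax{$\lambda$-Pref} and \ax{$\lambda$-Canc} give
\begin{equation}\label{eq:scale}
d^\A(wx,wy)=\lambda^{|w|}\,d^\A(x,y)\qquad\text{for every word }w .
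\end{equation}
The next lemma turns a bound on a distance into an equality.

\begin{lemma}\label{lem:sharp}
In a metric model $\A$ of $\REGP$, if $d^\A(x,y)<\lambda^{|w|}$ then $x+\ov w=y+\ov w$.
\end{lemma}
\begin{proof}
Choose a special word $W=pw$. Put $x'=p(x+\ov w)$, $y'=p(y+\ov w)$ and $\rho=d^\A(x',y')$. By \eqref{eq:scale} and nonexpansiveness of $+$,
\[
\rho=\lambda^{|p|}\,d^\A(x+\ov w,\,y+\ov w)<\lambda^{|W|} .
\]
By \ax{Univ} we have $x'+W=p\top=y'+W$. So \ax{Square} applies with every rational $\e\geq\rho$, and gives $\lambda^{|W|}\rho=d^\A(Wx',Wy')\leq\rho^2$. As $\rho<\lambda^{|W|}$, this forces $\rho=0$. Hence $x+\ov w=y+\ov w$.
\end{proof}

\begin{theorem}[Representation]\label{thm:rep}
In every model $\A$ of $\REGP$,
\[
d^\A(x,y)=\sup\{d(h(x),h(y))\mid h\colon\A\to\Lang\text{ is a nonexpansive $\Sigma$-homomorphism}\}.
\]
In particular, every metric model embeds isometrically in a power of $\Lang$ with the supremum metric.
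\end{theorem}
\begin{proof}
Distance zero is a congruence, and the quotient by it is again a model. So we may assume that $\A$ is metric. Every $\Sigma$-homomorphism $h\colon\A\to\Lang$ is then nonexpansive. Indeed, if $\lambda^{|w|}>d^\A(x,y)$, then \Cref{lem:sharp} gives $h(x)\cup\ov w=h(y)\cup\ov w$, so $w$ does not distinguish $h(x)$ from $h(y)$.

Let $\delta$ be the supremum in the statement. It is at most $d^\A(x,y)$, and it is either $0$ or a power of $\lambda$. It thus suffices to show that $\delta\leq\lambda^n$ implies $d^\A(x,y)\leq\lambda^n$. If $\delta\leq\lambda^n$, then \Cref{lem:separation} gives $x\leq y+Z_n$ and $y\leq x+Z_n$, so $x+Z_n=y+Z_n$. By \Cref{thm:closed} we have $d^\A(0,Z_n)\leq\lambda^n$. Therefore
\[
d^\A(x,y)\leq\max\{d^\A(x+0,\,x+Z_n),\ d^\A(y+Z_n,\,y+0)\}\leq\lambda^n .\qedhere
\]
\end{proof}

\subparagraph*{Completeness result.} We apply the representation to the term model.

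\begin{theorem}[Strong completeness]\label{thm:main}
For every set $\Gamma$ of quantitative equations, all terms $t,s$ and every rational $\e\geq0$,
\[
\Gamma\vdash_{\REGP}t\equiv_\e s\iff\Gamma\models_\Lang t\equiv_\e s .
\]
\end{theorem}
\begin{proof}
One direction is \Cref{thm:sound}. For the other, assume $\Gamma\models_\Lang t\equiv_\e s$ and consider the model of \Cref{lem:term}. A nonexpansive homomorphism $h$ from it to $\Lang$ is an assignment that satisfies $\Gamma$, so $d(h(t),h(s))\leq\e$. By \Cref{thm:rep}, $d_\Gamma(t,s)\leq\e$. Hence $\Gamma\vdash_{\REGP}t\equiv_\e s$.
\end{proof}

Together with \Cref{lem:density}, this gives the following result for regular assignments.

\begin{corollary}\label{cor:regular}
Let $\Gamma$ be finite, and suppose that each of its members has positive index, or is closed, or relates two variables. Then $\Gamma\vdash_{\REGP}t\equiv_\e s$ if and only if $\Gamma\models_\B t\equiv_\e s$, for all terms $t,s$ and all $\e\geq0$.
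\end{corollary}

\subparagraph*{Finite derivations.} Some infinitary rule is needed in any effective system satisfying \Cref{thm:main} with $|A|\geq2$. An $\epsilon$-free context-free grammar in Greibach normal form is a finite set of premises with a unique solution in $\Lang$. If $x$ is its start symbol, these premises entail $x\equiv_0Z_1$ exactly when the grammar generates all nonempty words. This property is undecidable~\cite{HU} and its negation is recursively enumerable, so it is not itself recursively enumerable.

Inconsistency, in contrast, always has a finite proof. Let $\mathsf K$ be the following finite set of ordinary Horn rules: Kozen's axioms for Kleene algebra~\cite{Kozen94}, cancellation of a letter on either side, and \ax{Univ}, \ax{Split}, \ax{Det} and \ax{Repl}.

\begin{corollary}\label{cor:null}
Let $E$ be a set of ordinary equations between terms. Then $t=s$ holds in all solutions of $E$ in $\pset(A^*)$ if and only if $\mathsf K$ derives $t+Z_n=s+Z_n$ from $E$ for every $n$. The set $E$ has no solution if and only if $\mathsf K$ derives $0=1$ from $E$.
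\end{corollary}
\begin{proof}
The rules are sound. Let $S$ be the term algebra modulo the equations derivable from $E$. Kozen's axioms prove all equations between closed terms with the same language~\cite{Kozen94}, so $S$ is exact. Homomorphisms $S\to\Lang$ give solutions of $E$, and the first claim follows from \Cref{lem:separation}. If there is no solution, the same lemma gives $1\leq Z_1=\ov\epsilon$ in $S$. Then $1\leq0$ by \Cref{lem:removal}(1).
\end{proof}

\section{Incompleteness for regular assignments}\label{sec:incompleteness}
We now show that the restrictions in \Cref{cor:regular} are not due to our choice of axioms. Finiteness is the easier of the two.

\begin{proposition}\label{prop:baire}
Let $\U$ be any set of axioms valid in $\B$. There is a set $\Gamma$ of premises with positive indices such that $\Gamma\models_\B0\equiv_01$ and $\Gamma\not\vdash_\U0\equiv_01$.
\end{proposition}
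\begin{proof}
Consider the countably many substitution instances of members of $\U$ that contain only the variable $x$. The values of $x$ that violate a given instance form the intersection of a closed and an open subset of the complete metric space $\Lang$. This intersection contains no regular language. Since regular languages are dense, it is nowhere dense. Singletons are nowhere dense too, so Baire's theorem gives a nonregular language $L$ that violates no instance. The subalgebra of $\Lang$ generated by $L$ is then a model of $\U$.

Let $\Gamma$ consist of all $x\equiv_\e e$ with $e$ closed, $\e>0$ and $d(L,\sem e)\leq\e$. Its only solution is $L$. So $\Gamma$ has no solution in $\B$, but has one in a model of $\U$ where $0\equiv_01$ fails.
\end{proof}

For finitely many premises of index zero we prove the following.

\begin{theorem}\label{thm:negative}
Let $|A|\geq2$ and let $\lambda$ be computable. For every recursively enumerable set $\U$ of axioms valid in $\B$, there is a finite set $\Gamma$ of premises of index zero such that $\Gamma\models_\B0\equiv_01$ and $\Gamma\not\vdash_\U0\equiv_01$.
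\end{theorem}

Undecidability alone does not imply this, because with \ax{Cont} the derivable inferences need not be recursively enumerable. We shall encode the run of a Turing machine in a solution of a finite set of premises, and add to that solution all local patterns that the run could produce. Equations between terms will then be unable to detect whether the machine halts.

\subparagraph*{Computations as diagrams.} Let $M$ be a deterministic Turing machine, started on a blank one-way infinite tape whose left end it never crosses. Let $T$ be the finite set of contents of a square, a content being a tape symbol with or without a state. Put $Q=T\cup\{\rhd,\lhd\}$, and call the two new symbols \emph{markers}. Let $f(\alpha,\beta,\gamma)\in T$ be the next content of a square with content $\beta$ and neighbours $\alpha,\gamma$, where markers are read as blanks. We leave $f$ undefined exactly when $\beta$ carries a halting state, and fix it arbitrarily on triples that cannot occur.

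A \emph{cell} is a pair $(i,j)$ of positive integers, its \emph{row} and \emph{column}. A \emph{diagram} is a set of \emph{marks} $(i,j,c)$, where $(i,j)$ is a cell and $c\in Q$. It is \emph{consistent} if no cell has two marks. It is \emph{closed} if it obeys the rules below: whenever row $i$ has the marks on the left, the cell $(i+1,j)$ has the mark on the right, provided that this is defined.
\[
\begin{array}{cccc|c}
j-3&j-2&j-1&j&(i+1,j)\\\hline
&&\rhd&\beta&\rhd\\
&\rhd&\beta&\beta'&f(\rhd,\beta,\beta')\\
\alpha&\beta&\beta'&\gamma&f(\beta,\beta',\gamma)\\
\beta&\beta'&\lhd&&\text{blank}\\
\beta&\lhd&&&\lhd
\end{array}
\qquad\quad
\begin{array}{l}
\alpha\in T\cup\{\rhd\}\\ \beta,\beta'\in T\\ \gamma\in T\cup\{\lhd\}
\end{array}
\]
An empty entry imposes no condition. The premises of each rule occupy consecutive cells, and a marker is forced only by the same marker. The table also shows the following.
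\begin{itemize}
\item[$(*)$] Marks in columns $[l,r]$ of one row force marks only in columns $[l+1,r+2]$ of the next. The range is $[l+1,r]$ if none of them is $\lhd$, and $[l+3,r+2]$ if none of them is $\rhd$.
\end{itemize}
In the last two cases the interval shrinks. Hence a finite diagram that does not use both markers has a finite closure, which can be computed row by row.

The \emph{seed} places $\rhd$, the first three squares of the initial configuration, and $\lhd$ in columns $4,\dots,8$ of row $4$. Let $G_M$ be its closure. Its marks satisfy $4\leq i\leq j\leq2i$, with $\rhd$ only in cells $(i,i)$ and $\lhd$ only in cells $(i,2i)$. On a consistent row only the first and last rules can compete for a cell, and that requires $\lhd$ immediately to the left of $\rhd$. So $G_M$ is consistent.

While $M$ runs, row $i$ holds the first $i-1$ squares of the configuration after $i-4$ steps, between the two markers. If $M$ halts, the next row has a gap. By $(*)$ the gap never closes and the parts on both sides of it die out. Thus $G_M$ is finite if and only if $M$ halts.

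\subparagraph*{Diagrams as solutions.} Fix distinct letters $a,b$, and identify the cell $(i,j)$ with the word $a^ib^j$ of $C=aa^*bb^*$. Take variables $X_Q=\{x_c\mid c\in Q\}$. A diagram $G$ determines the assignment
\[
\iota_G(x_c)=\{a^ib^j\in C\mid(i,j,c)\notin G\}.
\]
Let $\Gamma_M$ consist of the following premises:
\begin{itemize}
\item $x_c\leq C$ and $C\leq x_c+x_{c'}$, for distinct $c,c'\in Q$;
\item $x_c\leq\ov{a^4b^j}$, for each mark $(4,j,c)$ of the seed;
\item $x_c\leq\ov{aCb^n}+\sum_l a\,x_{c_l}\,b^{n_l}$, for each rule with result $c$ and premises $c_l$ in columns $j-n_l$, where $n=\max_ln_l$.
\end{itemize}
The last group says that if the result of a rule is absent, then so is one of its premises. The solutions of $\Gamma_M$ in $\Lang$ are therefore exactly the assignments $\iota_G$ with $G\supseteq G_M$ consistent and closed.

\begin{lemma}\label{lem:noreg}
If $M$ does not halt, then $\Gamma_M$ has no solution in $\B$.
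\end{lemma}
\begin{proof}
In any solution, $x_\rhd$ omits $a^ib^i$ and contains $a^ib^j$ whenever $4\leq i<j\leq2i$. If $x_\rhd$ were regular, there would be $P\geq4$ with $b^P$ and $b^{2P}$ syntactically congruent. The words $a^Pb^P$ and $a^Pb^{2P}$ refute this.
\end{proof}

\subparagraph*{Decoys.} A \emph{decoy} is a nonempty, finite, consistent and closed diagram that does not use both markers. From $M$ we can compute a sequence $D_1,D_2,\dots$ of decoys with three properties.
\begin{itemize}
\item All their marks satisfy $i\geq4$ and $3i\leq j\leq4i$.
\item Every row number used by $D_{k+1}$ is at least twice every row number used by $D_k$.
\item For every decoy $D$ and every $P\geq1$, some $D_k$ is a translate of $D$ by a vector in $P\bN^2$.
\end{itemize}
To do so, enumerate the pairs $(D,P)$ and translate $D$ by $(2mP,7mP)$ for a large enough $m$.

For $K\in\bN\cup\{\infty\}$, let $G^K$ be the union of $G_M$ and the $D_k$ with $k\leq K$. We call these diagrams its \emph{pieces}, and write $\iota^K$ for $\iota_{G^K}$. All marks lie in the \emph{wedge} $i\leq j\leq4i$, and membership in $G^\infty$ is decidable, uniformly in $M$. If marks at $(i,j)$ and $(i',j')$ belong to different pieces, or are different markers, then
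\begin{equation}\label{eq:apart}
3\max\{|i-i'|,|j-j'|\}\geq\min\{i,i'\}.
\end{equation}
For two decoys this follows from the second property above. In the other cases $j-2i$ and $j'-2i'$ differ by at least $\min\{i,i'\}$. In particular, different pieces are neither overlapping nor adjacent. So $G^K$ is consistent and closed, and $\iota^K$ satisfies $\Gamma_M$.

\begin{lemma}\label{lem:stable}
Given $M$ and terms $t,s$ over $X_Q$, one can decide whether $\iota^\infty(t)=\iota^\infty(s)$. Moreover, the answer is the same for $\iota^K$ whenever $K$ is large enough.
\end{lemma}
\begin{proof}
Read as regular expressions over $A\cup X_Q$, the terms $t,s$ denote languages $L_t,L_s$. Compute a morphism $\eta$ from $(A\cup X_Q)^*$ to a finite monoid that recognises both, and $P\geq1$ such that $\eta(a^P)$ and $\eta(b^P)$ are idempotent. For exponents at least $P$, the image of a power of $a$ or $b$ depends only on the exponent modulo $P$. Define the \emph{profile} of a cell in $G^K$ by
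\[
\pi(a^ib^j)=\{\eta(a^ib^j)\}\cup\{\eta(a^mx_cb^n)\mid0\leq m<i,\ 0\leq n<j,\ (i-m,j-n,c)\notin G^K\}.
\]

\emph{Step 1: profiles determine membership.} Write a word as $w=v_0w_1v_1\cdots w_rv_r$, where the $w_l$ are its maximal factors in $C$, which we call \emph{blocks}. We have $w\in\iota^K(t)$ if and only if a word of $L_t$ can be obtained from $w$ by replacing disjoint factors with variables whose values contain them. Such a factor lies inside one block and contains the only occurrence of $ab$ in that block. So there is at most one per block, and
\[
w\in\iota^K(t)\iff\eta(v_0)\pi(w_1)\eta(v_1)\cdots\pi(w_r)\eta(v_r)\text{ meets }\eta(L_t).
\]
The same holds for $s$. Replacing a block with another word of $C$ preserves the decomposition into blocks. If the new block has the same profile, membership in $\iota^K(t)$ and $\iota^K(s)$ is preserved too.

\emph{Step 2: profiles of far cells are local.} Call $(i,j)$ \emph{far} if $\max\{i,j\}\geq20P$. Its \emph{window} is the set of $(m,n,c)$ with $0\leq m,n<P$ and $(i-m,j-n,c)\in G^K$. Put two positive integers in the same \emph{class} if they are equal, or are both at least $2P$ and congruent modulo $P$. The \emph{type} of a far cell consists of its window and the classes of $i$ and $j$.

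We claim that the profile of a far cell is
\[
\{\eta(a^ib^j)\}\cup\{\eta(a^mx_cb^n)\mid m<\min\{i,2P\},\ n<\min\{j,2P\},\ (m,n,c)\text{ not in the window}\},
\]
so that it depends only on the type. The profile is contained in this set, since large exponents can be reduced into $[P,2P[$. Conversely, take $(m,n,c)$ as displayed. There is nothing to prove unless $(i-m,j-n,c)\in G^K$. In that case $m\geq P$ or $n\geq P$. Also $(i-m,j-n)$ lies in the wedge and has a coordinate above $18P$, so $j-n>18P$ and $i-m>4P$. If $m\geq P$, increase $m$ by a multiple of $P$ so that $1\leq i-m\leq P$. Otherwise increase $n$ by a multiple of $P$ so that $1\leq j-n\leq P$. This does not change $\eta(a^mx_cb^n)$, and the new cell $(i-m,j-n)$ lies outside the wedge, so it is unmarked. This proves the claim.

\emph{Step 3: all profiles occur within a computable bound.} We show that every type occurring in some $G^K$ occurs in $G^\infty$ within a square that we can compute.

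Consider first a type with empty window. At least one of its two classes is infinite. Choose that coordinate in $[20P,21P[$ and the other below $3P$, each in its class. All cells inspected by the window then lie outside the wedge, so we obtain a far cell of that type.

Next, call a pair of infinite classes together with a nonempty set $H\subseteq\{0,\dots,P-1\}^2\times Q$ a \emph{candidate} if it passes the following test. The set $H$ must not use both markers. Moreover, when $H$ is placed as the window of a cell with those classes and with $i,j\geq20P$, the closure $D$ of the resulting marks must be consistent and must add nothing to that window. There are finitely many candidates, and by $(*)$ we can list them.

Every type with nonempty window that occurs in some $G^K$ is a candidate. Indeed, the marks in the window of a far cell lie in the wedge and have a coordinate above $19P$, so both their coordinates exceed $4P$. Hence both classes are infinite. By \eqref{eq:apart}, these marks belong to one piece and do not include both markers. Their closure is contained in $G^K$, so it is consistent and adds nothing to the window.

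Conversely, every candidate occurs in $G^\infty$. The closure $D$ in its test is a decoy, so some $D_k$ equals $D+v$ with $v\in P\bN^2$. The cell $(i,j)+v$ is far and has the right classes. Its window meets $D_k$, hence no other piece, and so it equals $H$.

We can therefore search $G^\infty$ until we have found a cell for each candidate. Let $N\geq21P$ bound their coordinates. For $N\leq K\leq\infty$, the diagrams $G^K$ agree on the square $[1,N]^2$, and the profile of a cell in the square depends only on marks in the square. The square also contains all cells that are not far. So every profile in $G^K$ is the profile of a cell in the square.

\emph{Step 4: conclusion.} Let $N\leq K\leq\infty$, and let $R$ be the regular language of words whose blocks all lie in $[1,N]^2$. By Steps 1 and 3, $\iota^K(t)=\iota^K(s)$ if and only if these languages agree on $R$. Membership of a word of $R$ is unaffected if each $\iota^K(x_c)$ is intersected with the square. This gives a computable assignment of finite languages that does not depend on $K$. What remains is a comparison of two regular languages.
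\end{proof}

\begin{proof}[Proof of \Cref{thm:negative}]
The relation $\lambda^n\leq\e$ is decidable. If a positive power of $\lambda$ is rational, then $\lambda$ is algebraic; otherwise equality never holds for $n\geq1$, and approximation settles the comparison. An equation of positive index thus concerns a computable finite set of words, and on these $\iota^K$ agrees with $\iota^\infty$ for large $K$. Together with \Cref{lem:stable}, this shows the following for every quantitative equation over $X_Q$. Whether $\iota^\infty$ satisfies it is decidable, uniformly in $M$, and the answer is the same for $\iota^K$ when $K$ is large.

Call $M$ \emph{rejected} if, for some substitution instance over $X_Q$ of a member of $\U$, the assignment $\iota^\infty$ satisfies the premises and not the conclusion. The set of rejected machines is recursively enumerable.

No halting machine is rejected. An instance has finitely many premises, so it would also be violated by $\iota^K$ for some finite $K$. But then $G^K$ is finite, so $\iota^K$ is an assignment in $\B$, where $\U$ is valid.

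The set of machines that do not halt is not recursively enumerable. Hence some machine $M$ neither halts nor is rejected. By \Cref{lem:noreg}, $\Gamma_M\models_\B0\equiv_01$. Since $M$ is not rejected, the subalgebra of $\Lang$ generated by the languages $\iota^\infty(x_c)$ is a model of $\U$. In it, $\iota^\infty$ satisfies $\Gamma_M$ and $0\equiv_01$ fails. Therefore $\Gamma_M\not\vdash_\U0\equiv_01$.
\end{proof}

\section{Discussion}\label{sec:discussion}
We have axiomatised all quantitative inferences valid in the algebra of languages, and shown that over two or more letters the same cannot be done effectively for regular languages. The closest earlier result is Różowski's~\cite{Roz}, which we use for closed terms. It follows a method of Bacci, Bacci, Larsen and Mardare for Markov chains~\cite{BBLM}. Różowski, Piedeleu, Silva and Zanasi have since axiomatised a behavioural distance for Milner's charts~\cite{RPSZ}. These theorems determine the distance between two given systems. The general completeness theorem of Mardare, Panangaden and Plotkin~\cite{MPP} allows premises, but refers to all models of a theory. \Cref{thm:rep} is what lets us replace that class by the intended model. Mio~\cite{Mio} and Mio and Riba~\cite{MR} study theories in which the infinitary rule can be avoided for premises between variables.

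Reasoning from premises has a long history in Kleene algebra~\cite{Kozen02,DKPP,PRW,MPW}. There validity usually refers to a class such as the star-continuous algebras, and a hypothesis may identify different words. In our setting the letters keep their meaning, and premises constrain unknown languages. This is the setting of language equations, whose decision problems were classified by Okhotin~\cite{Okh} and, over one letter, by Jeż and Okhotin~\cite{JO}. Approximating solutions on words of bounded length is a basic technique of that work. \Cref{cor:null} complements it with a complete refutation calculus, and we know of no earlier one given by finitely many Horn rules in this signature.

Some of our other tools also have precedents. \Cref{lem:local} adapts the maximal ideal argument familiar from the representation of distributive lattices. Storing two counters at the two ends of a word is a device used by Kunc~\cite{Kunc}. The decoys are close in spirit to the slots with which Durand and Romashchenko make all local patterns of a computation recur in a tiling~\cite{DR}.

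One case is left open. \Cref{thm:main} and \Cref{prop:baire} hold for every nonempty finite alphabet, but the proof of \Cref{thm:negative} needs two letters. We do not know whether the inferences with finitely many premises that are valid for unary regular languages have a recursively enumerable axiomatisation. We have also not tried to make the axioms of \Cref{fig:axioms} independent.

\appendix
\section{Testing for single words over one letter}\label{app:unary}
\begin{proof}[Proof of \Cref{lem:test} for $A=\{a\}$]
The digit calculation is Jeż's~\cite{Jez}. Identify words with their lengths, write $\oplus$ for elementwise addition of sets, and put $K_i=\{i\cdot4^k\mid k\in\bN\}$. The table lists the possible multisets of nonzero digits, in base four, of a number in each sum.
\[
\begin{array}{ll@{\qquad}ll}
K_1\oplus K_3:&\{1\},\ \{1,3\}&K_2\oplus K_2:&\{1\},\ \{2,2\}\\
K_1\oplus K_1:&\{2\},\ \{1,1\}&K_2\oplus K_6:&\{2\},\ \{2,3\},\ \{1,2,2\}\\
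K_1\oplus K_2:&\{3\},\ \{1,2\}&K_6\oplus K_6:&\{3\},\ \{1,2,3\},\ \{1,1,2,2\}
\end{array}
\]
So the two sums in the first, second and third line intersect inside $K_1$, $K_2$ and $K_3$ respectively. A member of $K_3\oplus K_3$ either lies in $K_6$ or has digits $\{3,3\}$, so $(K_1\oplus K_2)\cap(K_3\oplus K_3)\subseteq K_6$.

In a solution of $\Delta(u)$ all members of the $r_i$ are positive, so each summand is smaller than its sum. Induction on $n$ now shows that $n\in r_i$ implies $n\in K_i$. If $m,n\in u$, then $2m$, $2n$ and $m+n$ lie in $K_2$. Hence $m$ and $n$ are powers of four, and they are equal.

For the word of length $4^N$, take $r_i=K_i\cap[1,2\cdot4^N]$. The premises hold because of the following identities, multiplied by powers of four:
\[
4=1+3=2+2,\quad 8=4+4=2+6,\quad 12=4+8=6+6,\quad 6=4+2=3+3.\qedhere
\]
\end{proof}

\end{document}
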